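# Bounded remainder sets on the adelic torus without harmonic analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Furno, Haynes and Koivusalo determined the volumes of bounded remainder sets for irrational rotations of the adelic torus and related solenoids. We prove their theorem from first principles in about a page. Sets of every admissible volume come from stacking translates of one box end to end, and a Steinhaus-type argument excludes all other volumes. The proof uses no cut-and-project sets, Fourier expansions, Pontryagin duality or ergodic theorems. It also gives the higher-dimensional theorem of Das, Furno and Haynes, including its geometric conclusion.

## 1. Introduction

Let $\mathcal Q$ be any set of primes, finite or infinite, and put

$$\Gamma=\mathbb Z[1/p:p\in\mathcal Q],\qquad K=\prod_{p\in\mathcal Q}\mathbb Z_p,\qquad \mathbb T=\mathbb R/\mathbb Z .$$

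Let $\mathbb A$ be the ring of all $x=(x_\infty,(x_p))\in\mathbb R\times\prod_{p\in\mathcal Q}\mathbb Q_p$ with $x_p\in\mathbb Z_p$ for all but finitely many $p$. In its usual topology, a base of neighbourhoods of $0$ consists of the sets

$$D\cdot\big((-\delta,\delta)\times K\big),\tag{1}$$

where $\delta>0$ and $D$ is a positive integer whose prime factors lie in $\mathcal Q$. Embed $\Gamma$ diagonally in $\mathbb A$. The group $X=\mathbb A/\Gamma$ is compact and metrizable, with Haar probability measure $\mu$. When $\mathcal Q$ contains every prime, $\Gamma=\mathbb Q$ and $X$ is the adelic torus. We use the same letter for a point of $X$ and a representative in $\mathbb A$.

A *multiset* is a finite sum $f$ of indicator functions of measurable subsets of $X$. Its *volume* is $\xi=\int f\,d\mu$. It is a *bounded remainder set* (BRS) for $\alpha\in X$ if there is a constant $C$ such that the remainder

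$$S_N(x)=\sum_{n=0}^{N-1}f(x+n\alpha)-N\xi$$

satisfies $|S_N(x)|\le C$ for almost every $x$ and all $N$. We write $\{\cdot\}_p$ for the $p$-adic fractional part and $\|\cdot\|$ for the distance to the nearest integer.

**Theorem 1** (Furno–Haynes–Koivusalo [2, Theorems 1.1 and 1.2]). *Let $\alpha\in X$ with $\alpha_\infty\notin\mathbb Q$. The set of volumes of BRSs for $\alpha$ is*

$$V=\Big\{-\gamma\alpha_\infty+\sum_{p\in\mathcal Q}\{\gamma\alpha_p\}_p+n\ \ge 0\ :\ \gamma\in\Gamma,\ n\in\mathbb Z\Big\}.$$

### Earlier proofs

The prototype is the description of bounded remainder intervals on the circle by Hecke [6], Ostrowski [8] and Kesten [7]. I know of three routes to Theorem 1.

1. **Furno, Haynes and Koivusalo [2]** use an adelic cut-and-project scheme to obtain special volumes when $\mathcal Q$ is finite. They add and subtract multisets to reach the other volumes, and then pass to infinite $\mathcal Q$.

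2. **Das, Furno and Haynes [1]** give a simpler geometric construction, valid on $X^d$. They rescale, compare the orbit with an orbit on a real torus, and apply the parallelotope results of Grepstad and Lev [4, Theorem 1 and Corollary 2]. For $d=1$ this input is the Hecke–Ostrowski theorem.

3. **Halász [5]** (see also [3, 9]) relates the volumes of BRSs of an ergodic transformation to its eigenvalues. As noted in [1], this gives the list of volumes, though not the geometric description of the sets. To apply it, one checks ergodicity and computes the eigenvalues of the rotation.

All three routes exclude other volumes by harmonic analysis on $X$: they need the dual group of $X$ and the completeness of its characters. In [1, 2] the dual group is obtained by quoting the self-duality of the adeles.

### What is new

The contribution is the proof, which needs less in both directions.

* **Construction.** The formula for $V$ says exactly that translation by some $\gamma\alpha$ moves the box $[0,\xi)\times K$ along by its own length, modulo $\Gamma$. A Birkhoff sum is then a count of points in one long box. This handles all $\xi$ and all $\mathcal Q$ at once, and gives $|S_N(x)|<1$ for every $x$.

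* **Converse.** Harmonic analysis on $X$ is removed. The denominator of $\gamma$ is read off from one neighbourhood of the form (1), and its numerator is the degree of a circle map. The saving in this half is in prerequisites, since the Fourier argument is also short once duality and completeness are granted.

Beyond the definitions, we use the regularity of $\mu$ and the density of the multiples of an irrational number in $\mathbb T$. No result on bounded remainder sets is quoted.

Several ingredients are classical. On the circle, stacking intervals is a form of the usual proof of the Hecke–Ostrowski theorem. For $\xi<1$ our set is the preimage of an arc under a character, the kind of set that the eigenvalue approach also provides. The function $g$ in §2.3 is the standard transfer function (see [4, §2.2]). Step 2 there is Steinhaus's argument [10], used as in the classical proof that measurable homomorphisms are continuous.

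## 2. Proof of Theorem 1

### 2.1. What the formula means

**Lemma.** *For $x\in\mathbb A$, put $s(x)=\sum_{p\in\mathcal Q}\{x_p\}_p$. Then*

$$(x+\Gamma)\cap(\mathbb R\times K)=x-s(x)+\mathbb Z .$$

*Proof.* The sum has finitely many nonzero terms, so $s(x)\in\Gamma$. For each $p\in\mathcal Q$, both $x_p-\{x_p\}_p$ and the numbers $\{x_q\}_q$ with $q\ne p$ lie in $\mathbb Z_p$. Hence $x-s(x)$ lies in the group $\mathbb R\times K$. Finally, an element of $\Gamma$ lies in that group exactly when it is an integer. ∎

The real coordinates of these points therefore run once through a coset of $\mathbb Z$, which we call

$$\theta(x)=x_\infty-s(x)+\mathbb Z\ \in\mathbb T .$$

By this description, $\theta(x)$ depends only on $x+\Gamma$. The map $\theta$ is additive because $\mathbb R\times K$ is a group. It is continuous because it equals $x_\infty+\mathbb Z$ on that open subgroup. Since $-\theta(\gamma\alpha)=\theta(-\gamma\alpha)$, we have

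$$V=\{\xi\ge0:\ \xi\in\theta(\gamma\alpha)\text{ for some }\gamma\in\Gamma\}.$$

### 2.2. Every number in $V$ is a volume

Let $\xi\ge 0$ lie in $\theta(\gamma\alpha)$. This means that $\gamma\alpha+\Gamma$ contains a point $v=(\xi,k)$ with $k\in K$. Put $B=[0,\xi)\times K$ and

$$f(x)=\#\big((\gamma x+\Gamma)\cap B\big)=\#\big(\theta(\gamma x)\cap[0,\xi)\big).\tag{2}$$

The second expression shows that $f$ is bounded and Borel, so it is a multiset.

The value $f(x+n\alpha)$ counts the points of $\gamma x+\Gamma$ in the box

$$B-nv=[-n\xi,\ \xi-n\xi)\times K .$$

For $0\le n<N$ these boxes fit end to end and form $I\times K$, where $I$ is a half-open interval of length $N\xi$. Since $\theta(\gamma x)$ is a translate of $\mathbb Z$,

$$\sum_{n=0}^{N-1}f(x+n\alpha)=\#\big(\theta(\gamma x)\cap I\big)\in\big\{\lfloor N\xi\rfloor,\lceil N\xi\rceil\big\}\qquad\text{for every }x.\tag{3}$$

Integrating, dividing by $N$ and letting $N\to\infty$ gives $\int f\,d\mu=\xi$. So (3) says that $|S_N(x)|<1$, and $f$ is a BRS of volume $\xi$.

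### 2.3. Every volume lies in $V$

Let $f$ be a BRS of volume $\xi$. Clearly $\xi\ge0$.

**Step 1: a set whose return times $n$ make $n\xi$ close to an integer.** The measurable function $g=\limsup_N S_N$ is finite almost everywhere. So for some real $c$, the set

$$E=\{x: c\le g(x)<c+\tfrac14\}$$

has positive measure. For $n\ge0$, the identity $S_{n+N}(x)=S_n(x)+S_N(x+n\alpha)$ gives

$$g(x)=S_n(x)+g(x+n\alpha).$$

If $x$ and $x+n\alpha$ both lie in $E$, then $|S_n(x)|<\frac14$. As $f$ is integer-valued, this forces $\|n\xi\|<\frac14$.

**Step 2: $n$ is such a return time whenever $n\alpha$ is small.** By regularity, choose a compact $E'\subseteq E$ and an open $O\supseteq E'$ with $\mu(O)<2\mu(E')$. For all $t$ in some neighbourhood of $0$ we have $E'+t\subseteq O$, and then $E'+t$ must meet $E'$. We may take this neighbourhood to be the image in $X$ of a set (1).

With these $D$ and $\delta$, put $\beta=\theta(\alpha/D)$. If $\|n\beta\|<\delta$, then $n\alpha/D+\Gamma$ meets $(-\delta,\delta)\times K$, so $n\alpha$ lies in our neighbourhood. Step 1 now gives

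$$\|n\beta\|<\delta\ \Longrightarrow\ \|n\xi\|<\tfrac14\tag{4}$$

for $n\ge0$, and hence for all $n\in\mathbb Z$ by symmetry.

**Step 3: $\xi$ is an integer multiple of $\beta$ modulo $1$.** If $\|u\|<\frac14$, then $\|2u\|=2\|u\|$. So (4) improves to

$$\|n\beta\|<2^{-j}\delta\ \Longrightarrow\ \|n\xi\|<2^{-j-2}\qquad(j\ge0),\tag{5}$$

by induction: apply case $j-1$ to $2n$, and (4) to $n$.

Since $\alpha_\infty$ is irrational, so is $\beta$. Thus $n\beta\mapsto n\xi+\mathbb Z$ is a well-defined homomorphism from a dense subgroup of $\mathbb T$ to $\mathbb T$. By (5) it is uniformly continuous, so it extends to a continuous endomorphism of $\mathbb T$.

Such an endomorphism is multiplication by an integer $m$. Indeed, lift it to a continuous $\ell:\mathbb R\to\mathbb R$ with $\ell(0)=0$. Then $\ell(s+t)-\ell(s)-\ell(t)$ is continuous and integer-valued, hence zero, so $\ell(t)=mt$ with $m=\ell(1)\in\mathbb Z$.

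Therefore $\xi+\mathbb Z=m\beta=\theta(\gamma\alpha)$ with $\gamma=m/D\in\Gamma$. So $\xi\in V$, and Theorem 1 is proved. ∎

## 3. Complements

Nothing in this section is needed for Theorem 1.

**Ordinary sets.** If $\xi\le1$, the function (2) takes only the values $0$ and $1$, so no multiplicities are needed.

**The constant $1$ is optimal for irrational $\xi$.** For any BRS of volume $\xi$, the $N$th Birkhoff sum is integer-valued with mean $N\xi$. It is therefore at most $\lfloor N\xi\rfloor$ on a set of positive measure. Hence $C\ge\sup_N(N\xi-\lfloor N\xi\rfloor)=1$.

**The hypothesis $\alpha_\infty\notin\mathbb Q$ can be dropped.** It was used only after (5). If $\beta$ has finite order $b$, then (5) with $n=b$ gives $b\xi\in\mathbb Z$. So $\xi+\mathbb Z$ is again a multiple of $\beta$.

**Boxes.** The papers [1, 2] emphasize sets of simple shape. The *projection* of $W\subseteq\mathbb A^d$ is the function $x\mapsto\#((x+\Gamma^d)\cap W)$ on $X^d$. On the full adelic torus every $\gamma\ne0$ is a unit of $\Gamma$, so (2) is already the projection of the single box $\gamma^{-1}B$.

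For example, take $\alpha_\infty=\sqrt2$, $\alpha_2=1$, $\alpha_p=0$ for $p>2$, and $\gamma=\frac12$. The box

$$[0,\sqrt2-1)\times2\mathbb Z_2\times\prod_{p>2}\mathbb Z_p$$

has volume $(\sqrt2-1)/2$ and remainder less than $1$.

In general, a linear change of variables recovers [1, Theorem 1.1] without the results of Grepstad and Lev. The last sentence of the following statement is an addition to that theorem.

**Theorem 2.** *Let $\alpha=(\alpha^{(1)},\dots,\alpha^{(d)})\in X^d$, with $1,\alpha^{(1)}_\infty,\dots,\alpha^{(d)}_\infty$ linearly independent over $\mathbb Q$. The volumes of BRSs for $\alpha$ are the numbers $\xi\ge0$ that lie in $\theta(\gamma\cdot\alpha)$ for some $\gamma\in\Gamma^d$. Each positive volume is attained by the projection of a set $P\times(rK)^d$, where $P\subset\mathbb R^d$ is a parallelotope and $r$ is a unit of $\Gamma$. If $\Gamma=\mathbb Q$, this set can be chosen with $|S_N(x)|<1$ for all $x$ and $N$.*

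*Proof.* Section 2.2 applies with $\gamma\cdot x$ in place of $\gamma x$. In §2.3, use the $d$th power of a neighbourhood (1), the maximum norm on $\mathbb T^d$, and $\beta=(\theta(\alpha^{(i)}/D))_{i\le d}$. The multiples of $\beta$ are dense by Kronecker's theorem. A continuous homomorphism $\mathbb T^d\to\mathbb T$ is multiplication by an integer on each factor, so Step 3 yields $\gamma\in D^{-1}\mathbb Z^d$. This proves the first assertion.

Now let $\xi>0$ lie in $\theta(\gamma\cdot\alpha)$. If $\gamma=0$, then $\xi$ is an integer. In that case $P=[0,\xi)\times[0,1)^{d-1}$ and $r=1$ give the constant multiset $\xi$.

Otherwise, clear denominators to write $\gamma=mw/r$, where $m\ge1$ is an integer, $w\in\mathbb Z^d$ is primitive and $r$ is a unit of $\Gamma$. If $\Gamma=\mathbb Q$, we can take $m=1$. Choose $M\in GL_d(\mathbb Z)$ with first row $w$. Put $B=[0,\xi)\times K$, $F=[0,1)\times K$ and

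$$W=rM^{-1}(B\times F^{d-1})=\Big(rM^{-1}\big([0,\xi)\times[0,1)^{d-1}\big)\Big)\times(rK)^d .$$

The matrix $r^{-1}M$ permutes $\Gamma^d$, and by the Lemma every coset of $\Gamma$ meets $F$ exactly once. So the projection of $W$ is

$$x\longmapsto\#\big((r^{-1}w\cdot x+\Gamma)\cap B\big).$$

Since $(w/r)\cdot(m\alpha)=\gamma\cdot\alpha$, this is the multiset (2) for the vector $w/r$ and the rotation by $m\alpha$. It therefore has volume $\xi$, and remainder less than $1$ in absolute value along every orbit segment of that rotation. Splitting $0\le n<N$ into residue classes modulo $m$ gives $|S_N(x)|<m$ for the rotation by $\alpha$. ∎
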